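\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\medskip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title{Schwarzian-Newton methods of arbitrary order: monotone convergence, optimality and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Segura proved that the fourth order Schwarzian-Newton method for solving $f(x)=0$ converges monotonically when the Schwarzian derivative of $f$ decreases towards the root. We extend this theorem to every higher order and dispense with monotonicity. For each $k\ge1$ we construct an explicit one-point method of order $k+3$ which converges monotonically, from any distance, given only a one-sided bound for the $k$th derivative of the Schwarzian. Segura's theorem is the case $k=1$ with bound zero. Both the order and the asymptotic error constant are the best possible for one-point methods with this guarantee. As an application, we obtain monotonically convergent methods of every order for all quantiles of all central gamma and beta distributions.
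\end{abstract}

2020MSC: Primary 65H05; Secondary 33B20, 33E05, 34C10.

\section{Introduction}

An iterative method for a nonlinear equation is most useful when its convergence can be guaranteed before the root has been located. For the methods of low order such guarantees are classical. Newton's method converges monotonically under a convexity condition, and Halley's method does so when the Schwarzian derivative $\{f,x\}$ is negative (see \cite{Melman,SNM}).

Segura \cite{SNM}, building on his method for the zeros of solutions of second order ODEs \cite{Seg10}, obtained a result of this kind for order four. His Schwarzian-Newton method (SNM) converges monotonically if $\{f,x\}$ decreases in the direction of the root, with a side condition when $\{f,x\}$ takes positive values. This iteration underlies later algorithms for the beta distribution \cite{GSTbeta} and for Gaussian quadrature \cite{GST19,GST25}. More recently, Prabhu, Singh and Vijesh \cite{PSV1,PSV2} have proved non-local convergence theorems for third order methods in the ODE setting. One of the results in \cite{PSV2} needs no monotonicity, provided that the coefficient of the ODE lies between two positive constants whose ratio is at most $3/2$. As far as we know, this theory has not been carried beyond order four.

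There are general ways of obtaining reliable methods of higher order. Schr\"oder's iterations \cite{Traub} truncate the Taylor series of the inverse function, and they are monotone when the derivatives of the inverse have suitable signs (see \cite{GuoLu} for $p$th roots). One can also use a bound for a high derivative to build a one-sided Taylor model, and solve an auxiliary problem for that model at each step, as is done in optimization \cite{ACZ}. Neither construction is exact for constant Schwarzian derivative, which is the property that makes the SNM well suited to sigmoidal and oscillatory functions.

In this article we construct, for each $k\ge1$, a method of order $k+3$ whose step is given by elementary functions. It converges monotonically under a single one-sided bound for the $k$th derivative of $\{f,x\}$ (Theorem \ref{main}). On a compact interval every sufficiently smooth $f$ with $f'\ne0$ satisfies such a bound, although its value has to be supplied to the method. We also prove that no one-point method with the same guarantee has a higher order or a smaller error constant (Theorem \ref{opt}). In particular, monotonicity of $\{f,x\}$ alone cannot give monotone convergence of order larger than four.

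The main tool is an expansion of the root around the SNM step, whose coefficients turn out to be nonnegative for either sign of the Schwarzian (Lemma \ref{key}). For the gamma distribution, and for the beta distribution with $\max(a,b)\ge1$, the bound can be taken equal to zero for all $k$. The expansion then represents every quantile by a convergent series of nonnegative terms.

\section{The higher order methods: definition, geometric interpretation and convergence properties}

Let $f'\neq0$ in an open interval $J$, and let $f(\alpha)=0$ with $\alpha\in J$. As in \cite{SNM}, we use that both $|f'|^{-1/2}$ and $\Phi=f|f'|^{-1/2}$ are solutions of
\begin{equation}\label{ode}
\Phi''+\Omega\Phi=0,\qquad \Omega=\frac12\{f,x\}=\frac{f'''}{2f'}-\frac34\left(\frac{f''}{f'}\right)^2 .
\end{equation}
Fix $x\ne\alpha$. The direction of the root, $\sigma=\sign(\alpha-x)=-\sign(f(x)f'(x))$, is known. The distance $d=|\alpha-x|$ is the first positive zero of $y(t)=\Phi(x+\sigma t)/\Phi(x)$, which satisfies
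\begin{equation}\label{ivp}
y''=q(t)y,\qquad y(0)=1,\quad y'(0)=-w,
\end{equation}
where
$$
q(t)=-\Omega(x+\sigma t),\qquad w=-\sigma\left(\frac{f'(x)}{f(x)}-\frac{f''(x)}{2f'(x)}\right).
$$
We write $q_j=q^{(j)}(0)=-\sigma^j\Omega^{(j)}(x)$.

For a continuous function $Q$, let $D[Q]$ be the first positive zero of the solution of (\ref{ivp}) with $q$ replaced by $Q$, and let $D[Q]=\infty$ if there is none. Thus $d=D[q]$. For a constant $\lambda$ we write $s(\lambda)=D[\lambda]$, that is,
\begin{equation}\label{slam}
s(\lambda)=\begin{cases}
\arccot(w/\sqrt{-\lambda})/\sqrt{-\lambda}, & \lambda<0,\\
1/w, & \lambda=0,\ w>0,\\
\arctanh(\sqrt\lambda/w)/\sqrt\lambda, & \lambda>0,\ w>\sqrt\lambda,\\
\infty, & \text{otherwise},
\end{cases}
\end{equation}
where $\arccot$ takes values in $(0,\pi)$. The SNM is the iteration $x\mapsto x+\sigma s(q_0)$. For $w>0$ this is the formula of \cite{SNM}. For $w\le0$ we have chosen the branch which moves towards the root, as in \cite{Seg10}.

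We now introduce corrections to this step. Let
$$
S(\lambda,s)=\frac{\sinh(\sqrt\lambda\,s)}{\sqrt\lambda},\qquad C(\lambda,s)=\cosh(\sqrt\lambda\,s),\qquad K(\lambda,s)=\int_0^sS(\lambda,t)^2\,dt,
$$
which are entire in $(\lambda,s)$. For independent variables $s$ and $c=(c_0,c_1,\dots)$, put $\delta=\sum_{i\ge0}c_{i+1}\,\partial/\partial c_i$ and define
\begin{equation}\label{rec}
T_0=s,\qquad T_{j+1}(c;s)=\int_0^s\Big(\delta T_j(c;t)+c_1K(c_0,t)\,\partial_tT_j(c;t)\Big)dt .
\end{equation}
The function $T_j$ is entire and involves only $c_0,\dots,c_j$ and $s$. It is also elementary, because (\ref{rec}) preserves the polynomials in $c_0^{\pm1/2}$, $c_1,c_2,\dots$, $s$ and $e^{\pm\sqrt{c_0}s}$. With $S$, $C$ and $K=(SC-s)/(2c_0)$ evaluated at $(c_0,s)$, the first corrections are
$$
T_1=c_1\frac{S^2-s^2}{4c_0},\qquad
T_2=c_2\frac{K-s^3/3}{4c_0}+c_1^2\,\frac{S^3C-2sS^2-5K+8s^3/3}{16c_0^2}.
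$$
The recurrence is analogous to the one which generates Schr\"oder's iterations \cite{Traub}. The idea of expanding around a constant coefficient is that of the constant perturbation methods for linear ODEs \cite{Ixaru}; here it is the zero that is expanded.

Fix an integer $k\ge1$, a real number $M$ (the bound in Theorem \ref{main}) and an arbitrary length $r>0$. At the point $x$ we set
\begin{equation}\label{model}
c_j=q_j\quad(0\le j<k),\qquad c_k=-M,\qquad Q(t)=\sum_{j=0}^kc_j\frac{t^j}{j!},
\end{equation}
$$
\mu=\sum_{j=1}^k|c_j|\frac{r^j}{j!},\qquad s=s(c_0),\qquad s_\pm=s(c_0\pm\mu),
$$
and, when the quantities involved are finite,
$$
\Theta=\sum_{j=0}^kT_j(c;s),\qquad E=\left(\frac{s_+}{r}\right)^{k+1}(s_+-s).
$$
The method SNM$_k$ is $x_{n+1}=g_k(x_n)$, where $g_k(\alpha)=\alpha$ and, for $x\ne\alpha$,
\begin{equation}\label{method}
g_k(x)=x+\sigma\tau,\qquad
\tau=\begin{cases}
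\Theta, & \text{if } c_1,\dots,c_k\ge0,\\
\max(s_-,\Theta-E), & \text{otherwise, if } s_+<r,\\
\min(s_-,r), & \text{in the remaining case}.
\end{cases}
\end{equation}

\begin{remark}
The method uses only $f(x),f'(x),\dots,f^{(k+2)}(x)$, and no auxiliary equation has to be solved. For $M=0$ it is exact for functions with constant Schwarzian derivative, because then $T_j=0$ for $j\ge1$. For $k=1$ and $M=0$ it is the SNM.
\end{remark}

\subsection{Geometrical interpretation}

The SNM finds the zero of an osculating curve with constant Schwarzian derivative \cite{SNM}. The number $D[Q]$ has a similar meaning, by the classical construction of a function from its Schwarzian.

\begin{lemma}\label{curve}
Let $\widetilde q$ be of class $C^k$ in an open interval containing $[0,D]$, where $D=D[\widetilde q\,]<\infty$. There is a function $F$ of class $C^{k+3}$ in a neighborhood of the segment from $x$ to $x+\sigma D$ such that $F'\ne0$, $F(x+\sigma D)=0$, the Schwarzian derivative of $F$ at $x+\sigma t$ is $-2\widetilde q(t)$, and $F^{(j)}(x)=f^{(j)}(x)$ for $j=0,1,2$. If $\widetilde q=q$ near $0$, then $F=f$ near $x$.
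\end{lemma}

\begin{proof}
Let $u$ and $v$ solve $y''=\widetilde qy$ with the same initial values at $t=0$ as $|f'(x+\sigma t)|^{-1/2}$ and $\Phi(x+\sigma t)$, respectively. Their Wronskian is the constant $\omega=v'u-vu'=-\sign f(x)$. If $u$ had a first zero $t_0\in(0,D]$, then $u'(t_0)<0$, and $\omega=-v(t_0)u'(t_0)$ would vanish or have the sign of $f(x)$. Hence $u>0$ in $[0,D]$.

Put $F(x+\sigma t)=v(t)/u(t)$. Then $F'(x+\sigma t)=\sigma\omega/u(t)^2$ with $u\in C^{k+2}$, and the Schwarzian is $-2u''/u$. The remaining statements follow from the initial values and from uniqueness for the ODE.
\end{proof}

For the polynomial (\ref{model}) we obtain a curve with polynomial Schwarzian whose derivatives at $x$ agree with those of $f$ up to order $k+2$, and which meets the axis at $x+\sigma D[Q]$. As $\varepsilon$ goes from $0$ to $1$, the coefficient $Q(\varepsilon t)$ deforms the osculating curve of the SNM into this one. The $T_j$ are the Taylor coefficients of the zero with respect to $\varepsilon$, as shown in the Appendix.

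\subsection{Non-local convergence properties}

We first recall the result to be improved.

\begin{theorem}[Segura \cite{SNM}]\label{old}
Let $f'''$ be continuous and $f'\ne0$ in $J$, and let $\{f,x\}$ be decreasing in $[a,\alpha]\subset J$. Let $g$ be the SNM iteration function, defined with the principal branch of the arctangent. If $\{f,x\}<0$ in $J$, or if $g(a)>a$, the iteration converges monotonically to $\alpha$ from every $x_0\in[a,\alpha]$. A symmetric statement holds to the right of $\alpha$.
\end{theorem}

If $y_1$ and $y_2$ solve (\ref{ivp}) with coefficients $Q_1$ and $Q_2$, then
\begin{equation}\label{wr}
(y_1y_2'-y_2y_1')(t)=\int_0^t(Q_2-Q_1)\,y_1y_2 .
\end{equation}
Taking $t=D[Q_2]$ gives Sturm's comparison theorem in the form
\begin{equation}\label{sturm}
D[Q_2]<\infty\ \text{ and }\ Q_1\le Q_2\text{ in }[0,D[Q_2]]\quad\Longrightarrow\quad D[Q_1]\le D[Q_2].
\end{equation}
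In particular, $s(\lambda)$ is nondecreasing. We will also use that a finite $D[Q]$, being a simple zero, varies continuously under locally uniform perturbations of $Q$.

The following lemma controls the corrections $T_j$ without assuming that the step is small.

\begin{lemma}\label{key}
\begin{enumerate}
\item $T_j$ is a linear combination of the monomials $c_1^{m_1}\cdots c_j^{m_j}$ with $m_1+2m_2+\dots+jm_j=j$. The coefficients are functions of $(c_0,s)$ which are nonnegative in
$$U=\{(c_0,s):\ s\ge0,\ c_0s^2>-\pi^2\}.$$
\item Let $Q(t)=\sum_{j=0}^Nc_jt^j/j!$ be a real polynomial, with $c_j=0$ for $j>N$, and let $Q^*(t)=c_0+\sum_{j=1}^N|c_j|t^j/j!$. Suppose that $D^*=D[Q^*(R\,\cdot)]$ is finite for some $R\ge1$. Then $s=s(c_0)$ is finite, $(c_0,s)\in U$, and
$$
\sum_{j=0}^\infty R^j|T_j(c;s)|\le D^*,\qquad D[Q]=\sum_{j=0}^\infty T_j(c;s).
$$
\end{enumerate}
\end{lemma}

The proof is given in the Appendix. We can now prove the main result.

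\begin{theorem}\label{main}
Let $k\ge1$, $f\in C^{k+3}(J)$, $f'\ne0$ and $f(\alpha)=0$. Let $x_0\in J\setminus\{\alpha\}$, let $\sigma=\sign(\alpha-x_0)$, and let $I$ be the closed interval between $x_0$ and $\alpha$. Suppose that
\begin{equation}\label{hyp}
\sigma^k\Omega^{(k)}\le M\quad\text{in } I.
\end{equation}
Then, for any $r>0$, the method SNM$_k$ is well defined in $I$ and converges monotonically to $\alpha$ from $x_0$. Its order is at least $k+3$: as $x\to\alpha$ in $I$,
\begin{equation}\label{err}
\frac{|\alpha-g_k(x)|}{|\alpha-x|^{k+3}}\longrightarrow\frac{2\beta}{(k+3)!},\qquad \beta=M-\sigma^k\Omega^{(k)}(\alpha).
\end{equation}
In particular, if $|\Omega^{(k)}|\le M$ in $J$, the convergence is monotonic from every point of $J$.
\end{theorem}

\begin{proof}
Let $x\in I\setminus\{\alpha\}$. We first show that
\begin{equation}\label{chain}
\min(s_-,r)\le\tau\le D[Q]\le d .
\end{equation}
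By (\ref{hyp}), $q^{(k)}\ge c_k$ in $[0,d]$. Taylor's formula gives $Q\le q$ there, and (\ref{sturm}) gives $D[Q]\le d$.

If $c_1,\dots,c_k\ge0$, then $Q^*=Q$ and Lemma \ref{key} applies with $R=1$. Thus $s$ is finite and $D[Q]$ is the sum of the nonnegative terms $T_j$. Hence $s_-\le s\le\Theta\le D[Q]$, which settles the first case of (\ref{method}).

For any signs of the $c_j$ we have $Q\ge c_0-\mu$ in $[0,r]$. By (\ref{sturm}), either $D[Q]>r$ or $s_-\le D[Q]$. Therefore $\min(s_-,r)\le D[Q]$, which settles the third case.

Suppose now that $s_+<r$, again with any signs of the $c_j$, and put $R=r/s_+>1$. Since $Q^*(Rt)\le c_0+\mu$ for $0\le t\le s_+$, we have $D[Q^*(R\,\cdot)]\le s_+$. Lemma \ref{key} and $T_0=s$ give
\begin{equation}\label{tail}
|D[Q]-\Theta|\le R^{-k-1}\sum_{j>k}R^j|T_j|\le R^{-k-1}(s_+-s)=E .
\end{equation}
Hence $\Theta-E\le D[Q]$. Also $s_-=\min(s_-,r)\le D[Q]$, because $s_-\le s_+<r$. This settles the second case and proves (\ref{chain}).

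By (\ref{chain}) the iterates stay in $I$ and move monotonically to a limit. Suppose that the limit is not $\alpha$. Then, along the sequence, $w\le W$ and $c_0-\mu\ge-\kappa^2$ for some constants $W$ and $\kappa>0$. Consequently
\begin{equation}\label{low}
s_-\ge\kappa^{-1}\arccot(W/\kappa)>0 .
\end{equation}
The steps are then bounded away from zero, which is impossible.

It remains to prove (\ref{err}). Let $x\to\alpha$. The $c_j$ remain bounded, and $wd\to1$ because $\alpha$ is a simple zero of $\Phi$. By (\ref{slam}), $s(\lambda)=1/w+O(d^3)$ uniformly for bounded $\lambda$. Thus eventually $s_+<r$, and $E=O(d^{k+4})$. Writing $D=D[Q]$, we get from (\ref{chain}) and (\ref{tail}) that
\begin{equation}\label{close}
D/d\to1,\qquad 0\le D-\tau\le2E=O(d^{k+4}).
\end{equation}

Let $y$ and $\widetilde y$ solve (\ref{ivp}) with coefficients $q$ and $Q$. Since $wd$ is bounded, both are uniformly bounded in $[0,d]$, and so both derivatives equal $-w+O(d)$ there. Therefore, uniformly in $[0,D]$,
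$$
y(t)=w(d-t)(1+o(1)),\qquad \widetilde y(t)=w(D-t)(1+o(1)),
$$
while $q(t)-Q(t)=(\beta+o(1))t^k/k!$. Identity (\ref{wr}) reads $-y(D)\widetilde y\,'(D)=\int_0^D(q-Q)y\widetilde y$. Dividing by $w^2$,
\begin{equation}\label{gap}
d-D=(\beta+o(1))\int_0^D\frac{t^k}{k!}(d-t)(D-t)\,dt=\left(\frac{2\beta}{(k+3)!}+o(1)\right)d^{k+3}.
\end{equation}
As $|\alpha-g_k(x)|=d-\tau$, the limit (\ref{err}) follows from (\ref{close}) and (\ref{gap}).
\end{proof}

\begin{remark}\label{kone}
For $k=1$ and $M=0$ the proof of convergence uses (\ref{hyp}) only through $q\ge q_0$. It is then enough that $f\in C^3$ and that $\Omega$ be nonincreasing towards the root. This contains Theorem \ref{old}, under whose hypotheses the two choices of branch agree. Indeed, if $\Omega(x)>0$ at some $x\in[a,\alpha)$, then $dw/dx=w^2+\Omega>0$ in $[a,x]$, and $g(a)>a$ gives $w>0$ at $a$, hence at $x$.
\end{remark}

For the SNM itself, the starting value need not lie on the side of the root where the Schwarzian is monotonic.

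\begin{corollary}\label{any}
Let $f\in C^3(J)$, $f'\ne0$ and $\alpha\in[a,b]\subset J$. Suppose that $\Omega$ is nonincreasing in $[a,\alpha]$ or nondecreasing in $[\alpha,b]$. Apply the SNM, stopping at the endpoint any step (finite or not) which would leave $[a,b]$. Then the iteration converges to $\alpha$ from every $x_0\in[a,b]$, and it passes over the root at most once.
\end{corollary}

\begin{proof}
By symmetry we consider the first alternative. Once an iterate lies in $[a,\alpha]$, Remark \ref{kone} applies. If none does, the iterates decrease in $(\alpha,b]$ and no step is shortened. Their limit is $\alpha$ by (\ref{low}), with $\mu=0$.
\end{proof}

When the lower derivatives of $\Omega$ also have the favorable sign, the method has no parameters and can be compared directly with the SNM.

\begin{corollary}\label{faster}
In Theorem \ref{main}, let $M=0$ and $\sigma^j\Omega^{(j)}\le0$ in $I$ for $1\le j\le k$. Then every step is $\tau=\Theta$. For each $n$, the $n$th iterate of SNM$_k$ is at least as close to $\alpha$ as the $n$th iterate of the SNM from the same $x_0$.
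\end{corollary}

\begin{proof}
Only the first case of (\ref{method}) occurs, and $\Theta\ge s$. Take $\sigma=1$, the other case being symmetric, so that $g_1\le g_k\le\alpha$ in $I$. For $0<h<d$, the coefficient $\widetilde q(t)=q(\min(t,h))$ satisfies $\widetilde q\ge q_0$ and $x+D[\widetilde q\,]=g_1(x+h)$. By (\ref{sturm}), $g_1(x)\le g_1(x+h)$. Thus $g_1$ is nondecreasing in $I$, and the claim follows by induction on $n$.
\end{proof}

If all the derivatives have this sign, one evaluation of $f$ determines the root through a convergent series. The signs need to be checked only at the starting point.

\begin{corollary}\label{series}
Let $f$ be real analytic in $J$ with $f'\ne0$, and suppose that $q_j\ge0$ at $x=x_0$ for all $j\ge1$. Then Corollary \ref{faster} applies for every $k$, and
\begin{equation}\label{ser}
\alpha=x_0+\sigma\sum_{j=0}^\infty T_j\big(q_0,\dots,q_j;s(q_0)\big).
\end{equation}
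The terms are nonnegative and are $O(R^{-j})$ for some $R>1$.
\end{corollary}

\begin{proof}
Pringsheim's theorem \cite[Theorem IV.6]{FS} states that a power series with nonnegative coefficients and finite radius of convergence $\rho>0$ is singular at $\rho$. Since $q-q_0$ is analytic along $[0,d]$, its Taylor series converges in $[0,L]$ for some $L>d$. We use this series to define $q$ in $[0,L]$. Then $q^{(j)}\ge0$ there for all $j\ge1$, which is the first assertion.

By continuity, for $R>1$ close to $1$ the number $D_R=D[q(R\,\cdot)]$ is finite and $RD_R<L$. The Taylor polynomials $Q_N$ of $q$ satisfy $Q_N^*=Q_N\le q$, so that $D[Q_N(R\,\cdot)]\le D_R$. By Lemma \ref{key}, the terms of (\ref{ser}) satisfy
$$
0\le T_N\le D_RR^{-N},\qquad 0\le D[Q_N]-\sum_{j=0}^NT_j\le D_RR^{-N-1}.
$$
Finally $D[Q_N]\to d$, because $Q_N\to q$ uniformly in $[0,L]$.
\end{proof}

\subsection{Comparison with other one-point methods}

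By a one-point method we mean any rule $G(f,x)$ which gives the same value for two functions that coincide near $x$. It may use derivatives of any order, and no continuity is required. Given $k$ and $M$, we call $G$ \emph{safe} if
$$\sigma\big(G(f,x_0)-x_0\big)\le|\alpha-x_0|$$
whenever $f$ and $x_0$ satisfy the hypotheses of Theorem \ref{main} in some interval $J$. A method which converges monotonically under these hypotheses is safe. The next proof uses the standard device of two functions which the method cannot distinguish \cite{TW}.

\begin{theorem}\label{opt}
Let $G$ be safe and let $f$ satisfy the hypotheses of Theorem \ref{main}. Then $\sigma(G(f,x)-x)\le D[Q]$ for all $x\in I\setminus\{\alpha\}$. Consequently, as $x\to\alpha$ in $I$, the step of $G$ towards the root exceeds that of SNM$_k$ by at most $O(|\alpha-x|^{k+4})$, and
$$
\liminf\frac{|\alpha-G(f,x)|}{|\alpha-x|^{k+3}}\ge\frac{2\beta}{(k+3)!}.
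$$
Thus, whenever $\beta>0$, neither the order nor the constant in (\ref{err}) can be improved.
\end{theorem}

\begin{proof}
For $0<\eta<d/2$, take a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ for $t\le\eta$ and to $0$ for $t\ge2\eta$. Define $\widetilde q_\eta$ by
$$
\widetilde q_\eta^{\,(k)}=\chi q^{(k)}-(1-\chi)M,\qquad \widetilde q_\eta^{\,(j)}(0)=q_j\quad(0\le j<k).
$$
Then $\widetilde q_\eta=q$ near $0$, and $-M\le\widetilde q_\eta^{\,(k)}\le q^{(k)}$ in $[0,d]$. Hence $Q\le\widetilde q_\eta\le q$ there, and $D[\widetilde q_\eta]\le d$.

Lemma \ref{curve} gives a function $F$ which coincides with $f$ near $x$, has its root at $x+\sigma D[\widetilde q_\eta]$, and satisfies (\ref{hyp}) between $x$ and that root. Since $G$ is safe,
$$
\sigma(G(f,x)-x)=\sigma(G(F,x)-x)\le D[\widetilde q_\eta].
$$
As $\eta\to0$, $\widetilde q_\eta\to Q$ locally uniformly in $[0,\infty)$, and so $D[\widetilde q_\eta]\to D[Q]$. The other assertions follow from (\ref{close}) and (\ref{gap}).
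\end{proof}

For $k=1$ and $M=0$ we have $D[Q]=s$. Therefore, if only the monotonicity of the Schwarzian is known, the SNM takes the longest safe step at every point.

\section{Applications}

\subsection{Cumulative distribution functions}

We seek the quantile $\alpha$ corresponding to a probability $0<p<1$. As in \cite{SNM}, we allow a change of variable $z=z(x)$. In that case $\Omega$, its derivatives, the iteration and the series (\ref{ser}) all refer to $z$. The $q_j$ are elementary in these examples, so a step of any order requires only one evaluation of the distribution function. We establish convergence in exact arithmetic and do not study which $k$ is fastest in floating point.

\subsubsection{The central gamma distribution}

Let $f(x)=P(a,x)-p$, where $P(a,x)=\Gamma(a)^{-1}\int_0^xt^{a-1}e^{-t}dt$ and $a>0$. In the variable $x$, with $\sigma=-1$, we have for $j\ge1$
$$
-\Omega=\frac14\left(1-\frac{2(a-1)}{x}+\frac{a^2-1}{x^2}\right),\qquad
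q_j=\frac{j!\,(a-1)\big((j+1)(a+1)-2x\big)}{4x^{j+2}} .
$$
These $q_j$ are nonnegative if $a\ge1$ and $x\le a+1$. In the variable $z=\log x$, with $\sigma=1$,
$$
-\Omega=\frac{x^2-2(a-1)x+a^2}{4},\qquad q_j=\frac{x\big(2^jx-2(a-1)\big)}{4},
$$
and these $q_j$ are nonnegative if $x\ge a-1$.

For $a\ge1$ we start at $x_0=a$, using the variable $x$ if $f(a)>0$ and $\log x$ if $f(a)<0$. For $a<1$ we use $\log x$ and start at $x_0=(p\,\Gamma(a+1))^{1/a}$. This point lies below the root because $P(a,x)<x^a/\Gamma(a+1)$. Corollary \ref{series} applies in each case. Hence, for all $a$, $p$ and $k$, SNM$_k$ with $M=0$ converges monotonically, and the quantile is given by (\ref{ser}).

\subsubsection{The central beta distribution}

Let $f(x)=I_x(a,b)-p$, where $I_x(a,b)=B(a,b)^{-1}\int_0^xt^{a-1}(1-t)^{b-1}dt$. Take $z=\log x$, $\sigma=1$ and $v=x/(1-x)$, so that $dv/dz=v(1+v)$. Then
$$
-\Omega=\frac{a^2-2(a-1)(b-1)v+(b^2-1)v^2}{4},
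$$
$$
q_1=\frac{b-1}{2}\,v(1+v)\big((b+1)v-(a-1)\big).
$$
All the derivatives of $v$ with respect to $z$ are positive. If $b\ge1$ and $x\ge(a-1)/(a+b)$, each factor of $q_1$ is nonnegative together with all its derivatives. Leibniz's rule then gives $q_j\ge0$ for all $j\ge1$.

For $a,b\ge1$ we start at $x_0=a/(a+b)$. If $f(x_0)>0$, we first exchange the parameters by means of $I_x(a,b)=1-I_{1-x}(b,a)$. For $a<1\le b$ we start at $x_0=(p\,aB(a,b))^{1/a}$, which does not exceed the root because $I_x(a,b)\le x^a/(aB(a,b))$. The case $b<1\le a$ is symmetric. Thus Corollary \ref{series} applies whenever $\max(a,b)\ge1$.

For $a,b<1$ we use Theorem \ref{main} with $M>0$. In the variable $z=\log(x/(1-x))$,
$$
-\Omega=\frac{a^2}{4}+\frac{2(a+b)(1-a)x-(a+b)(2-a-b)x^2}{4}.
$$
In the strip $|\mathrm{Im}\,z|\le\pi/2$ we have $|x|=|1+e^{-z}|^{-1}\le1$. Both $(a+b)(1-a)$ and $(a+b)(2-a-b)$ lie in $(0,1]$, so the second fraction has modulus less than $1$ in the strip. Cauchy's estimate gives $|\Omega^{(k)}|\le k!\,(2/\pi)^k$ on the real line. With this value of $M$, SNM$_k$ converges monotonically from every starting value, although $\Omega$ is not monotonic.

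\subsection{The incomplete elliptic integral of the second kind}

Let $f'(x)=\sqrt{1-m^2\sin^2x}$, $0<m<1$, and let $f$ have its root in $[0,\pi/2]$. For $m>2/\sqrt7$, the analysis in \cite{SNM} guarantees convergence from one of two starting values, and the correct choice depends on the position of the root. With $v=(1-m^2\sin^2x)^{-1}$ we have
$$
\Omega=\frac{1-3(2-m^2)v+5(1-m^2)v^2}{4}.
$$
This is convex in $v$, and $v$ increases with $x$. Wherever $\alpha$ lies, $\Omega$ is therefore nonincreasing in $[0,\alpha]$ or nondecreasing in $[\alpha,\pi/2]$. By Corollary \ref{any}, the SNM stopped at the endpoints converges from every $x_0\in[0,\pi/2]$, so no choice is needed.

\subsection{Zeros of solutions of second order ODEs}

The proofs of Theorem \ref{main} and Corollaries \ref{faster} and \ref{series} use only (\ref{ivp}). They apply to any solution $\Phi$ of $\Phi''+\Omega\Phi=0$ with $\Phi(x_0)\ne0$, if we prescribe $\sigma$, put $w=-\sigma\Phi'/\Phi$, and let $\alpha$ be the next zero in that direction, assumed to exist.

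For the Hermite functions, $\Omega=2n+1-x^2$, and $q_j\ge0$ for all $j\ge1$ if $x\ge0$ and $\sigma=1$. For $\sqrt x\,J_\nu(x)$ with $|\nu|\ge1/2$, we have $\Omega=1-(\nu^2-1/4)/x^2$, and the same holds for $x>0$ and $\sigma=-1$. In both cases the fourth order iteration of \cite{Seg10} extends to monotone iterations of every higher order with $M=0$. Each step needs only one value of $\Phi'/\Phi$.

\section*{Appendix: proof of Lemma \ref{key}}

{\it Positivity.} Let $\mathcal A$ be the set of entire functions $H(\lambda,s)$ such that $\partial_\lambda^nH\ge0$ in $U$ for all $n\ge0$. It is closed under sums, products, $\partial_\lambda$, and locally uniform limits in $\mathbb C^2$. It is also closed under integration from $0$ to $s$, because $(\lambda,s)\in U$ implies $(\lambda,t)\in U$ for $0\le t\le s$. Each factor of
$$
S(\lambda,s)=s\prod_{n=1}^\infty\left(1+\frac{\lambda s^2}{n^2\pi^2}\right)
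$$
belongs to $\mathcal A$, and hence so do $S$ and $K$.

Give $c_i$ the weight $i$. Both $\delta$ and multiplication by $c_1K$ raise the weight by one, and they preserve the polynomials in $c_1,c_2,\dots$ with coefficients in $\mathcal A$. By induction in (\ref{rec}), $T_j$ and $\partial_sT_j$ are such polynomials, homogeneous of weight $j$. This proves the first item.

\medskip\noindent
{\it The $T_j$ as Taylor coefficients.} Regard $c_0,\dots,c_N$ and $s$ as independent real variables. Let $y$ solve $y''=Qy$ with $y(0)=S(c_0,s)$ and $y'(0)=-C(c_0,s)$. When $c_1=\dots=c_N=0$, the solution is $S(c_0,s-t)$, which has a simple zero at $t=s$. By the implicit function theorem, this zero continues to an analytic function $Z(c;s)$ for small $c_1,\dots,c_N$, and $Z(c;0)=0$.

Move the origin to $t=h$, with $h$ small. The new coefficients are $c_i(h)=Q^{(i)}(h)$. The new initial values are proportional to $(S,-C)$ evaluated at $(Q(h),\widehat s(h))$, where $\widehat s(0)=s$ and
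$$
y(h)\,C(Q(h),\widehat s(h))+y'(h)\,S(Q(h),\widehat s(h))=0 .
$$
We have $C^2-\lambda S^2=1$. We also have $S\partial_\lambda C-C\partial_\lambda S=K$, since both sides vanish at $s=0$ and have $s$-derivative $S^2$. At $h=0$ the derivative of the displayed expression with respect to $\widehat s$ is $-1$, so $\widehat s$ is well defined, and differentiation gives
$$\widehat s\,'(0)=-1+c_1K(c_0,s).$$
By local uniqueness of the zero, $Z(c(h);\widehat s(h))=Z(c;s)-h$. Differentiating at $h=0$, with $c_{N+1}=0$, we obtain
$$
\partial_sZ=1+\delta Z+c_1K\,\partial_sZ .
$$
Group the Taylor series of $Z$ in $c_1,\dots,c_N$ by weight. This equation and $Z(c;0)=0$ show that the homogeneous parts satisfy (\ref{rec}), a recurrence which commutes with setting $c_i=0$ for all $i>N$. Hence, for any $c$ and small $\varepsilon$,
$$Z(c_0,\varepsilon c_1,\dots,\varepsilon^Nc_N;s)=\sum_{j\ge0}\varepsilon^jT_j(c;s).$$

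If $s=s(c_0)$ is finite, then $(c_0,s)\in U$ by (\ref{slam}), $S(c_0,s)>0$, and $w=C(c_0,s)/S(c_0,s)$. The initial values above are then proportional to those of (\ref{ivp}). Since $s$ is the first positive zero for $\varepsilon=0$, we conclude that
\begin{equation}\label{taylor}
D[Q(\varepsilon\,\cdot)]=\sum_{j\ge0}\varepsilon^jT_j(c;s)\qquad\text{for small real }\varepsilon .
\end{equation}

\medskip\noindent
{\it Convergence.} For $0\le\varepsilon\le R$ and $t\ge0$ we have $Q^*(\varepsilon t)\le Q^*(Rt)$. By (\ref{sturm}), $\varphi(\varepsilon)=D[Q^*(\varepsilon\,\cdot)]\le D^*$. In particular $s=\varphi(0)$ is finite. The solution is entire in $(\varepsilon,t)$ and its zeros are simple, so $\varphi$ is analytic at each point of $[0,R]$.

By (\ref{taylor}), the Taylor coefficients of $\varphi$ at $0$ are $T_j(c^*;s)$, where $c^*=(c_0,|c_1|,|c_2|,\dots)$. They are nonnegative by the first item. Pringsheim's theorem shows that the radius of convergence $\rho$ exceeds $R$, and therefore $\sum R^jT_j(c^*;s)=D^*$. The first item also gives $|T_j(c;s)|\le T_j(c^*;s)$, which proves the stated inequality.

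It follows that $\psi(\varepsilon)=\sum\varepsilon^jT_j(c;s)$ is analytic for $|\varepsilon|<\rho$. Let $y_\varepsilon$ solve (\ref{ivp}) with coefficient $Q(\varepsilon t)$. By (\ref{taylor}) and the identity theorem, $y_\varepsilon(\psi(\varepsilon))=0$ throughout this disc.

Consider the set of $\varepsilon\in[0,1]$ for which $\psi(\varepsilon)$ is the first positive zero of $y_\varepsilon$. It contains $0$, and it is open by the implicit function theorem. At a limit point we have $\psi(\varepsilon)>0$, since $y_\varepsilon(0)=1$, and $y_\varepsilon\ge0$ in $[0,\psi(\varepsilon)]$. An interior zero would be double, which is impossible, so the set is also closed. It therefore contains $1$, and $D[Q]=\psi(1)$. \hfill$\square$

\end{document}
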